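\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Phase Structure and Remnant Stability of Charged Micro Black Holes with Quantum Gravity Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The phase structure of the $d$-dimensional charged black hole is determined analytically in the presence of a generalized uncertainty principle (GUP). We treat the GUP with a minimal length and a maximal momentum (type I) and the GUP which also has a minimal momentum (type II). The results hold for all $d\ge4$ and all charges, with no expansion in the GUP parameters. We prove that the heat capacity changes sign at most three times, and we list every pattern that occurs. For type II, a stable small black hole phase with hot remnant persists for all admissible parameters if and only if $d\ge8$. In every dimension, an explicit range of parameters gives a unique triple point of the remnant, small and large phases. We also find the minimal mass at every charge and a necessary and sufficient condition for a charged remnant to be energetically stable. For a four-dimensional photon, a remnant of charge $Ze$ is stable only if the minimal length is at least $2|Z|-1$ classical electron radii. Charged TeV-scale remnants therefore have an open decay channel.
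\end{abstract}

\ccode{PACS numbers: 04.50.Gh, 04.60.-m, 04.70.Dy}

\section{Introduction}

If gravity becomes strong near the TeV scale, as in the Arkani-Hamed, Dimopoulos and Dvali (ADD) model \cite{add}, black holes could be light enough to form in particle collisions \cite{argyres}. The last stage of their evaporation is often modelled by a Generalized Uncertainty Principle (GUP) \cite{kmm}, whose minimal length leaves a remnant \cite{acs}. Nozari and Saghafi \cite{nozari} studied neutral TeV-scale black holes using a GUP with a term linear in the momentum \cite{ali}. Abbasvandi, Soleimani, Radiman and Wan Abdullah \cite{source} added electric charge and considered two relations, GUPI and GUPII. They obtained a temperature, a minimal mass and an integral for the entropy, and they proposed the charged remnant as a dark matter candidate.

A corrected temperature proportional to the surface gravity was given by Xiang and Wen \cite{xiang} and applied to other black objects by Faizal and Khalil \cite{faizal}. Ma and collaborators \cite{ma} found reentrant transitions for charged anti-de Sitter black holes with a minimal length. \"Okc\"u and Aydiner \cite{okcu} found a van der Waals transition for the four-dimensional Reissner--Nordstr\"om black hole with a minimal momentum alone. Both cutoffs have recently been applied to the Kerr--Newman \cite{meitei}, five-dimensional Gauss--Bonnet \cite{saka} and Kehagias--Sfetsos \cite{ks} geometries. In the last case, two or three sign changes of the heat capacity were reported. These works concern a single cutoff, a fixed dimension or a different geometry. We know of no classification for the $d$-dimensional charged black hole with both cutoffs which covers all values of the parameters.

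In this article we give that classification. It rests on one function which does not depend on the dimension or the charge, and on a convexity inequality for this function. We also find exactly when a charged remnant is stable. The link between an uncertainty relation and a temperature is a modelling assumption, here as in the works above. We state it in section 3.1, and our results are derived within that model.

The paper is arranged as follows. Section 2 puts GUPI and GUPII in a common form. Section 3 gives the temperature, entropy, heat capacity and phase transitions. Section 4 treats the charge of the remnant and its role as dark matter, and section 5 concludes. We set $\hbar=c=k_B=1$ and measure lengths in units of the $d$-dimensional Planck length.

\section{Generalized Uncertainty Principle}

\subsection{Minimal Length and Maximal Momentum (GUPI)}

The first relation of Ref.~\refcite{source} is
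\begin{equation}
2\Delta x\,\Delta p\ge1-\alpha\Delta p+2\alpha^2(\Delta p)^2 ,\qquad \alpha>0 .
\end{equation}
Put $x=\Delta x/\ell$ and $p=\ell\Delta p$. The boundary of the allowed region is then the conic
\begin{equation}\label{conic}
2xp=1-2\epsilon p+p^2+kx^2
\end{equation}
with $\ell=\sqrt2\,\alpha$, $\epsilon=1/(2\sqrt2)$ and $k=0$.

\subsection{Minimal Length, Minimal Momentum, and Maximal Momentum (GUPII)}

The second relation is
\begin{equation}
2\Delta x\,\Delta p\ge1-2\alpha\Delta p+4\alpha^2(\Delta p)^2+4\beta^2(\Delta x)^2 ,\qquad \beta>0 .
\end{equation}
Its boundary is again (\ref{conic}), now with $\ell=2\alpha$, $\epsilon=1/2$ and $k=16\alpha^2\beta^2$.

For $k>1$ the conic is an ellipse, so that large black holes cannot exist. We exclude this case and the borderline $k=1$, and call the parameters admissible when
\begin{equation}
0\le\epsilon<1,\qquad 0\le k<1 .
\end{equation}
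This range also contains the usual quadratic relations, which have $\epsilon=0$. The lower branch of (\ref{conic}) is
\begin{equation}\label{p}
p(x)=x+\epsilon-\sqrt D=\frac{1+kx^2}{x+\epsilon+\sqrt D},\qquad D=(x+\epsilon)^2-1-kx^2 .
\end{equation}
Define
\begin{equation}\label{R}
R=\tfrac12D'=(1-k)x+\epsilon,\qquad \rho^2=1-k(1-\epsilon^2),\qquad\text{so that}\quad R^2=(1-k)D+\rho^2 .
\end{equation}
The branch exists for $x\ge x_0=(1-\epsilon^2)/(\epsilon+\rho)$. The minimal length $\Delta x_{\min}=\ell x_0$ is therefore
\begin{equation}
\Delta x_{\min}^{GUPI}=\Big(\sqrt2-\frac12\Big)\alpha,\qquad
\Delta x_{\min}^{GUPII}=\frac{3\alpha}{1+2\sqrt{1-12\alpha^2\beta^2}} .
\end{equation}
Differentiating (\ref{p}) and using (\ref{R}), we find
\begin{equation}\label{s}
s\equiv-p'=\frac R{\sqrt D}-1,\qquad p''=\frac{\rho^2}{D^{3/2}},\qquad p=kx+s\sqrt D .
\end{equation}
Thus $s$ decreases from $+\infty$ to $0$ on an interval $(x_0,x_*)$. For $k>0$ the point $x_*$ is finite, and $p$ increases beyond it and is asymptotically linear. For $k=0$ we have $x_*=\infty$ and $p\sim1/(2x)$.

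We shall also need the logarithmic slope $\sigma=xs/p$. The last denominator in (\ref{p}) is increasing, so
\begin{equation}\label{sigma}
\sigma>-\frac{2kx^2}{1+kx^2}>-2\qquad\text{for all }x>x_0 .
\end{equation}

\section{Charged Micro Black Hole Thermodynamics}

\subsection{Hawking Temperature}

Let $n=d-3$ and $N=2n\ge2$, and let $\Omega$ be the area of the unit sphere $S^{d-2}$. The $d$-dimensional Reissner--Nordstr\"om solution \cite{myers} has the metric function
\begin{equation}
f=1-\frac{2r_s}{r^n}+\frac{r_Q^2}{r^{2n}},\qquad
r_s=\frac{8\pi G_dM}{(n+1)\Omega},\qquad r_Q^2=\frac{8\pi G_dQ^2}{n(n+1)\Omega^2},
\end{equation}
where $Q$ is the total electric flux in Heaviside units. Its outer horizon $r_h$ has area $A=\Omega r_h^{n+1}$ and surface gravity $\kappa=n(1-r_Q^2/r_h^{N})/(2r_h)$.

We make two assumptions, following Xiang and Wen \cite{xiang}. First, the uncertainty relation is saturated at $\Delta x=2r_h$, and no black hole has $2r_h<\Delta x_{\min}$. Second, the product $\hbar'=2\Delta x\Delta p$ replaces the Planck constant, so that $T=\hbar'\kappa/2\pi$.

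The temperature of Ref.~\refcite{source} depends on $r_h$ alone, and so it does not vanish at extremality. It also conflicts with the first law for the classical electric potential. Indeed, that law gives $dS=\kappa\,dA/(8\pi G_dT)$, which is exact only if $T/\kappa$ depends on $A$ alone. The prescription above has this property.

With $x=2r_h/\ell$ and $q=(2/\ell)^Nr_Q^2\propto Q^2$, we obtain
\begin{equation}\label{MT}
M=\frac{(n+1)\Omega}{16\pi G_d}\Big(\frac\ell2\Big)^n\Big(x^n+\frac q{x^n}\Big),\qquad
T=\frac n{\pi\ell}\,p(x)\Big(1-\frac q{x^N}\Big).
\end{equation}
An outer horizon requires $x^N\ge q$. The states of charge $q$ therefore fill the range
\begin{equation}
x\ge x_m=\max(x_0,q^{1/N}),
\end{equation}
on which $M$ increases. We call the state $x_m$ the remnant, and we put $q_0=x_0^N$. For $q<q_0$ the remnant is \emph{hot}: it has the minimal size and $T>0$. For $q\ge q_0$ it is \emph{cold}: it is extremal and $T=0$.

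\subsection{Entropy and Radiation}

Integrating $dM=T\,dS$ at fixed charge gives, up to a constant,
\begin{equation}
S=K\int_{x_0}^x\frac{y^{n-1}\,dy}{p(y)},\qquad K=\frac{(n+1)\Omega}{8G_d}\Big(\frac\ell2\Big)^{n+1}.
\end{equation}
The entropy is strictly increasing, unbounded and independent of $q$. It is an elementary function in every dimension, because the substitution $R=\rho(z+1/z)/2$ makes the integrand rational in $z$.

For GUPI, put $u=1/p$. Then $x=(u+1/u)/2-\epsilon$, and we may expand $x^n=\sum_{j=-n}^nc_ju^j$. An integration by parts yields
\begin{equation}
S^{GUPI}=\frac Kn\Big[x^nu-x_0^n-c_{-1}\ln u-\sum_{j\ne-1}c_j\frac{u^{j+1}-1}{j+1}\Big].
\end{equation}

Suppose the black hole radiates at fixed charge with $-dM/dt\propto AT^j$, where $j=d$ in the bulk and $j=4$ on the brane. Then $dt\propto-dS/(AT^{j-1})$. A hot remnant is reached in finite time, since $T$ stays bounded away from zero. A cold remnant is never reached, since $T=O(x-x_m)$.

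\subsection{Heat Capacity}

The heat capacity $C_Q=T\,dS/dT$ has the sign of $T'$. From (\ref{MT}),
\begin{equation}\label{Tprime}
T'=\frac{n\,p\,(\sigma+N)}{\pi\ell\,x^{N+1}}\,\big[q-\mathcal Q(x)\big],\qquad
\mathcal Q(x)=\frac{x^N\sigma}{\sigma+N}.
\end{equation}
The prefactor is positive by (\ref{sigma}). The divergences of $C_Q$, known as Davies points \cite{davies}, are thus the solutions of $\mathcal Q(x)=q$. All of them have an outer horizon, because $\mathcal Q<x^N$.

We have $\mathcal Q\to q_0$ as $x\to x_0$. For $k=0$ we have $\mathcal Q\to\infty$ at large $x$, and for $k>0$ we have $\mathcal Q\le0$ on $[x_*,\infty)$. It remains to find the shape of $\mathcal Q$ on $(x_0,x_*)$, where $s$ and $\sigma$ are positive.

On this interval put $g=xp''/s>0$. Then $x\sigma'=-\sigma(g-1-\sigma)$, and therefore
\begin{equation}\label{nu}
\frac{d\ln\mathcal Q}{d\ln x}=\frac{N(N-\nu)}{\sigma+N},\qquad \nu=g-2\sigma-1 .
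\end{equation}
The function $\nu$ contains neither the charge nor the dimension. We regard it as a function of $s\in(0,\infty)$ and examine its convexity.

Let a dot denote $s\,d/ds=-(x/g)\,d/dx$, and introduce
\begin{equation}
\lambda=\frac{(1-k)x}R\in(0,1],\qquad t=\frac{s-1}{s+1}\in(-1,1).
\end{equation}
Equations (\ref{R}) and (\ref{s}) give $xR/D=\lambda+g(1+t)/2$. Using this in the derivative of $g=\rho^2x/(sD^{3/2})$, we obtain the closed system
\begin{align}
\dot g&=3\lambda-1+\tfrac12g(1+3t), & \dot\sigma&=\frac\sigma g\,(g-1-\sigma),\nonumber\\
\dot\lambda&=-\frac{\lambda(1-\lambda)}g, & \dot t&=\tfrac12(1-t^2).
\end{align}
Since $s^2h_{ss}=\ddot h-\dot h$ for any function $h$, it follows that
\begin{align}
s^2g_{ss}&=\tfrac12g(1+3t^2)+\tfrac12(3\lambda-1)(3t-1)-\frac{3\lambda(1-\lambda)}g,\label{gss}\\
s^2\sigma_{ss}&=\frac\sigma{g^2}\Big[(1+\sigma)\dot g-(1+2\sigma)(g-1-\sigma)\Big].\label{sss}
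\end{align}

Consider a point where $\nu\ge2$, that is, $g\ge3+2\sigma$. There (\ref{gss}) gives
\begin{equation}
s^2g_{ss}\ge\sigma(1+3t^2)+\Big[\tfrac32(1+3t^2)+\tfrac12(3\lambda-1)(3t-1)-(1-\lambda)\Big].
\end{equation}
The bracket is affine in $\lambda$. It equals $(1+3t)^2/2\ge0$ at $\lambda=1$, and $1-\frac32t+\frac92t^2>0$ at $\lambda=0$. Hence $s^2g_{ss}\ge\sigma(1+3t^2)$.

At the same point we have $g-1-\sigma\ge(g+1)/2$ and $\dot g\le2+g(1+3t)/2$. The bracket in (\ref{sss}) is therefore at most $\frac32(1+\sigma)(1+gt)$. Using $1+\sigma\le g/2$ and $g\ge3$, we get $2s^2\sigma_{ss}\le\sigma(1+3|t|)/2$. Subtracting the two bounds gives the key inequality
\begin{equation}\label{key}
s^2\nu_{ss}\ge\sigma\Big(\frac12-\frac32|t|+3t^2\Big)\ge\frac{5\sigma}{16}>0\qquad\text{wherever }\nu\ge2 .
\end{equation}
So $\nu$ has no local maximum of height $2$ or more. As $N\ge2$, we must have $\nu<N$ strictly between any two points at which $\nu\le N$. By (\ref{nu}), \emph{the function $\mathcal Q$ increases on at most one interval, and it decreases strictly on the rest of $(x_0,x_*)$.}

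To decide when this interval exists, we write $\nu$ explicitly. Put $E=s^2+2s+k$ and $w=\sqrt D/x$. Equations (\ref{R}) and (\ref{s}) give $D=\rho^2/E$ and
\begin{equation}\label{explicit}
w=\frac{\rho\,[\rho(1+s)+\epsilon\sqrt E\,]}{(1-\epsilon^2)(1+s)^2+\epsilon^2},\qquad
g=\frac E{sw},\qquad \sigma=\frac s{k+sw}.
\end{equation}
As $s\to\infty$, the product $sw$ tends to a positive constant, so $\nu\to\infty$. As $s\to0$, we find $\nu\to\infty$ for $k>0$ and $\nu\to-1$ for $k=0$.

For $k=0$ the interval always exists and has the form $(x_1,\infty)$. In this case $\sigma=1+s-\epsilon\sqrt E$ and $\nu+1=s\sigma$. The minimum $q_1=\mathcal Q(x_1)<q_0$ is then
\begin{equation}\label{q1}
q_1=\frac{N+1}{N+1+Ns_1}\left(\frac{1+s_1}{\sqrt{s_1^2+2s_1}}-\epsilon\right)^{N},
\end{equation}
where $s_1$ is the unique positive root of $s(1+s-\epsilon\sqrt{s^2+2s}\,)=N+1$.

For general $k$, differentiating (\ref{explicit}) at fixed $s$ gives
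\begin{equation}
\partial_k\nu=\frac1{sw}+\frac{2\sigma^2}s-(g-2\sigma^2w)\,\partial_k\ln w .
\end{equation}
Here $\sigma w\le1$, and $g>2\sigma$ because $E>2s$. Hence $0<g-2\sigma^2w<g$. Also $\partial_k\ln w\le1/(2E)$, because $\rho$ decreases with $k$. It follows that $\partial_k\nu>1/(2sw)>0$.

There is consequently a threshold $k_c\in(0,1]$ such that $\inf_s\nu<N$ exactly when $k<k_c$. For $k\ge k_c$, the function $\mathcal Q$ falls monotonically from $q_0$ to $0$. For $0<k<k_c$, it falls to a minimum $q_1$ at $x_1$, rises to a maximum $q_2$ at $x_2$, and then falls to $0$. Inserting these shapes in (\ref{Tprime}) gives the sign patterns of Table~\ref{tab}, which exhaust all cases.

\begin{table}[ht]
\tbl{All phase structures for $d\ge4$. The signs of $C_Q$ are listed in order of increasing radius, and $\bar q=\min(q_0,q_2)$. The last column counts first order transitions (section 3.4).}
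{\begin{tabular}{@{}llccc@{}}\toprule
Parameters & Charge & Remnant & Signs of $C_Q$ & Transitions\\ \colrule
$k=0$ (GUPI) & $q\le q_1$ & hot & $-$ & \\
 & $q_1<q<q_0$ & hot & $-\,+\,-$ & \\
 & $q\ge q_0$ & cold & $+\,-$ & \\ \colrule
$0<k<k_c$ & $q\le q_1$ & hot & $-\,+$ & 1\\
 & $q_1<q<\bar q$ & hot & $-\,+\,-\,+$ & 1 for $q\le q_t$, 2 for $q>q_t$\\
 & $q_0\le q<q_2$ & cold & $+\,-\,+$ & 1\\
 & $q_2\le q<q_0$ & hot & $-\,+$ & 1\\
 & $q\ge\max(q_0,q_2)$ & cold & $+$ & 0\\ \colrule
$k_c\le k<1$ & $q<q_0$ & hot & $-\,+$ & 1\\
 & $q\ge q_0$ & cold & $+$ & 0\\ \botrule
\end{tabular}\label{tab}}
\end{table}

For GUPI, the monotonic heating described in Ref.~\refcite{source} occurs only when $q\le q_1$. For $q_1<q<q_0$ the black hole heats up, cools, and heats up again before it reaches the remnant.

For GUPII the threshold depends on the dimension in a sharp way. The formulas (\ref{explicit}) extend continuously to $k=1$, where $\epsilon=1/2$ gives
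\begin{equation}
g=\tfrac32s^2+\tfrac92s+5+\frac2s,\qquad \sigma<s .
\end{equation}
At $k=1$ we therefore have
\begin{equation}
\nu>4+\frac{5s}2+\frac2s\ge4+2\sqrt5>8\quad\text{for all }s,\qquad
\nu\big(\tfrac12\big)=\frac{85}8-\frac{31}{37}<10 .
\end{equation}
The second bound and monotonicity in $k$ show that $k_c=1$ for $N\ge10$. The first bound persists for $k$ near $1$. This follows from continuity on compact ranges of $s$, together with the inequality $\nu(s;k)\ge\nu(s;\frac12)$ for $k\ge\frac12$, which controls $s\to0$ and $s\to\infty$. So $k_c<1$ for $N\le8$.

Thus \emph{for GUPII, the pattern with three Davies points occurs for every admissible $\alpha,\beta$ if and only if $d\ge8$.} In this pattern a locally stable small black hole lies between the hot remnant and the large branch.

\subsection{Phase Transitions}

Let $k>0$, so that $T\to\infty$ at large $x$. At bath temperature $\tau$ and fixed charge, an equilibrium state is a minimizer of $F_\tau=M-\tau S$ on $[x_m,\infty)$. The remnant is counted among the competing states. A minimizer exists because $F_\tau'=(T-\tau)S'$. A first order transition is a value of $\tau$ with more than one minimizer. (For $k=0$ the function $F_\tau$ is unbounded below, and only local stability is meaningful.)

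If $x$ and $x'$ are equilibria at $\tau$ and $\tau'$, adding the two minimum conditions gives $(\tau'-\tau)(S(x')-S(x))\ge0$. The equilibrium radius therefore moves monotonically from $x_m$ to infinity as $\tau$ grows.

Call a maximal interval on which $T$ decreases an unstable interval. No interior point of such an interval minimizes any $F_\tau$, so the equilibrium radius must jump over it. Conversely, every jump crosses an unstable interval, since $F_\tau$ has a unique minimum on any interval where $T$ increases. This fixes the last column of Table~\ref{tab}, except in the range $q_1<q<\bar q$, which has two unstable intervals.

In that range, consider the mean temperature
\begin{equation}
\bar T(x;q)=\frac{M(x)-M(x_0)}{S(x)-S(x_0)}=a(x)-q\,b(x),\qquad \bar T(x_0;q)=T(x_0).
\end{equation}
Here $b(x)$ is the average of $npx^{-N}/(\pi\ell)$ over $[x_0,x]$ with weight $dS$. By (\ref{sigma}), $px^{-N}$ decreases strictly, and so $b$ is bounded and strictly decreasing. The remnant is an equilibrium exactly when $\tau\le\min\bar T$. At equality it coexists with the minimizers of $\bar T$.

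Let $\tau_1(q)$ and $\tau_2(q)$ be the minima of $\bar T$ over $x\le x_2$ and $x\ge x_2$. Both are continuous in $q$. The first is not attained at $x_0$, where $T$ is decreasing, and $x_2$ lies inside the second unstable interval. There are thus three possibilities.
\begin{itemize}
\item If $\tau_2<\tau_1$, the remnant jumps directly to a large black hole.
\item If $\tau_1<\tau_2$, it jumps to a small black hole, which jumps to a large one at a higher temperature.
\item If $\tau_1=\tau_2$, all three coexist.
\end{itemize}

Suppose that $\tau_1(q)\le\tau_2(q)$, and let $x'$ attain $\tau_1(q)$. Then $x'$ is an equilibrium state, so $x'<x_2$. For $q'>q$ and any $x\ge x_2$,
\begin{equation}
\bar T(x;q')-\bar T(x';q')=\bar T(x;q)-\bar T(x';q)+(q'-q)\big[b(x')-b(x)\big]>0 .
\end{equation}
Hence $\tau_1(q')<\tau_2(q')$, and the difference $\tau_1-\tau_2$ vanishes at most once. At $q=q_1$ the temperature decreases from $x_0$ to a point beyond $x_2$, so $\tau_2<\tau_1$ there.

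We denote the zero of $\tau_1-\tau_2$ in $(q_1,\bar q)$ by $q_t$, and set $q_t=\bar q$ if there is none. This completes Table~\ref{tab}. If $q_2>q_0$, then at $q=q_0$ we have $\tau_1=0<\tau_2$, so the zero exists.

The condition $q_2>q_0$ can be checked explicitly for GUPII. Let $k\le1/9$ and $x=3/2$, so that $D\le3$. Equations (\ref{p}) and (\ref{s}) give
\begin{equation}
\frac{kx}p\le\frac2{15}(2+\sqrt3)<\frac12,\qquad
\sigma=\frac x{\sqrt D}\Big(1-\frac{kx}p\Big)>\frac{\sqrt3}4 .
\end{equation}
Moreover $x_0<3/5$. By Bernoulli's inequality,
\begin{equation}
(x/x_0)^N>(25/4)^{N/2}\ge1+\frac{21N}8>1+\frac N\sigma .
\end{equation}
This says that $\mathcal Q(3/2)>q_0$, which implies both $k<k_c$ and $q_2>q_0$.

Therefore, \emph{for GUPII with $\alpha\beta\le1/12$ and any $d\ge4$, there is exactly one triple point, and its charge satisfies $q_1<q_t<q_0$.} Three transition lines meet there. The remnant--large line extends down to $q=0$. The remnant--small line reaches zero temperature at $q_0$. The small--large line ends at the critical charge $q_2$.

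As a check, take $d=4$ and let $\ell\to0$ at fixed $y=kx^2$. Then $k\mathcal Q=y(1-y)/(3+y)$, whose maximum is $kq_2=(2-\sqrt3)^2$. This is the critical charge of Ref.~\refcite{okcu}.

\section{Black Hole Remnants and Their Charge}

Charged remnants can be dark matter only if they keep their charge. Lehmann et al.\ \cite{lehmann} estimated that about half or more of Planck-scale relics are charged, assuming that the charge freezes when evaporation stops. On the other hand, Gibbons \cite{gibbons} showed that small black holes lose charge spontaneously, and the weak gravity conjecture \cite{wgc} is based on the decay of extremal ones. For a regular extremal geometry, Chen, Jusufi and Singleton \cite{cjs} recently found a criterion which is local to the horizon and leaves the full problem open. Here we apply the energy argument behind Refs.~\refcite{gibbons} and \refcite{wgc} to the exact spectrum of GUP remnants.

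Write the charge as $Z$ elementary units, with $Z$ an integer. Fractional charges in the standard model carry colour, and we do not consider them. Let $M_0$ be the mass of the neutral remnant, and let $\mu$ be the extremal mass for one unit of charge. Then $\sqrt{q/q_0}=\mu|Z|/(2M_0)$, and evaluating (\ref{MT}) at $x_m$ gives
\begin{equation}\label{Mmin}
M_{\min}(Z)=\begin{cases}M_0+\dfrac{\mu^2Z^2}{4M_0},&\mu|Z|\le2M_0,\\[2mm] \mu|Z|,&\mu|Z|\ge2M_0 .\end{cases}
\end{equation}
The first line is the form given in Ref.~\refcite{source}. Outside its range, that expression places the inner horizon at the minimal size, and it exceeds the true minimum by $M_0(1-\sqrt{q/q_0})^2$.

By a decay we mean a transition to widely separated ordinary particles and one or more black holes of the family (\ref{MT}). We call a remnant stable if no decay releases energy. Particles of total charge $j$ have energy at least $|j|m_e$. Neglecting neutrino masses, this threshold is attained by electron--neutrino pairs. Such pairs can carry zero angular momentum, so the black hole remains static. We assume $\mu>2m_e$, which is verified below.

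The function $M_{\min}$ is even, convex and increasing in $|Z|$. Also $M_{\min}/|Z|$ is nonincreasing, so $M_{\min}$ is subadditive. A final state with several black holes is therefore never lighter than a single remnant with their total charge.

Take $Z\ge1$. By convexity, the mass released per unit of emitted charge is largest for $Z\to Z-1$. The remnant is thus stable if and only if
\begin{equation}
\delta\equiv M_{\min}(Z)-M_{\min}(Z-1)\le m_e .
\end{equation}
On the first line of (\ref{Mmin}) we have $\delta=(2Z-1)\mu^2/(4M_0)$. On the second line, lowering the charge at fixed radius shows that $\delta\ge\mu(2Z-1)/(2Z)>m_e$. There we also have $(2Z-1)\mu^2/(4M_0)\ge\mu/2>m_e$. In both cases, \emph{a remnant with $Z\ne0$ is stable if and only if}
\begin{equation}\label{crit}
M_0\ge(2|Z|-1)\,\frac{\mu^2}{4m_e}.
\end{equation}
When (\ref{crit}) fails, the decay can take place at fixed horizon radius. The black hole entropy is then unchanged, so the second law does not forbid it.

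The value of $\mu$ depends on where the photon lives. The solution of section 3.1 describes a photon in the bulk. If $V$ is the volume of the extra dimensions, then $G_d=G_4V$, and the elementary charge obeys $e_d^2=4\pi\alpha_{em}V$. Setting $r_s=r_Q$, we find that $V$ cancels:
\begin{equation}
\mu^2=\frac{d-2}{d-3}\,\frac{e_d^2}{8\pi G_d}=\frac{d-2}{2(d-3)}\,\frac{\alpha_{em}}{G_4}.
\end{equation}
Every charged black hole of this kind has $M\ge\mu|Z|>7\times10^{14}|Z|$ TeV, whatever $\alpha$ and $\beta$ are. This is far above the dark matter window $M\lesssim10^8|Z|$ TeV \cite{chuzhoy} used in Ref.~\refcite{source}. Stability requires in addition $M_0>2\times10^{35}$ TeV.

A charged TeV-scale black hole therefore needs a photon confined to the brane, as in the ADD model. We treat this case to first order in $Z^2$, neglecting the brane tension. On the neutral background the Maxwell field is the four-dimensional Coulomb field \cite{sampaio}. By the first law with matter \cite{bch,iyer}, the mass shift at fixed horizon area is the Killing energy of this field outside the horizon:
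\begin{equation}
\int_{r_h}^\infty\frac{\alpha_{em}Z^2}{8\pi r^4}\,4\pi r^2\,dr=\frac{\alpha_{em}Z^2}{2r_h}.
\end{equation}
Hence $M_{\min}=M_0+\alpha_{em}Z^2/\Delta x_{\min}$, provided the second term is small compared with the first. The same convexity argument turns (\ref{crit}) into
\begin{equation}\label{re}
\Delta x_{\min}\ge(2|Z|-1)\,\frac{\alpha_{em}}{m_e}\simeq(2|Z|-1)\times2.8\ \text{fm}.
\end{equation}
This condition does not involve the dimension, and it depends on the GUP only through the minimal length. For $d=4$ it is identical to (\ref{crit}) and needs no expansion.

A minimal length of $2.8$ fm would exceed the size of the proton, so (\ref{re}) fails for all experimentally allowed $\alpha$ and $\beta$. For example, if $\Delta x_{\min}=1\ \text{TeV}^{-1}$, a singly charged remnant is about $7$ GeV heavier than the neutral one. The ranges of $\alpha$ and $\beta$ obtained in Ref.~\refcite{source} from the dark matter window thus do not describe stable charged objects.

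These are statements about thresholds. We have not computed decay rates, which depend on dynamics that an uncertainty relation does not fix. A long-lived charged remnant would need a further mechanism to suppress an allowed decay.

\section{Conclusion}

We have classified the thermodynamics of charged black holes with GUPI and GUPII in every dimension $d\ge4$, within the standard prescription $T=\hbar'\kappa/2\pi$. The convexity inequality (\ref{key}) limits the heat capacity to three sign changes and leads to the complete list in Table~\ref{tab}. For GUPI, a locally stable branch appears above the charge (\ref{q1}). For GUPII, the three Davies points survive for all admissible parameters exactly when $d\ge8$, and a unique triple point exists in every dimension when $\alpha\beta\le1/12$.

The minimal mass (\ref{Mmin}) holds at all charges and gives the sharp stability conditions (\ref{crit}) and (\ref{re}). For any minimal length compatible with experiment, only the neutral remnant is energetically stable in this model. The lifetime of the charged remnants, and the phase structure of strongly charged black holes with a brane photon, remain open.

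\begin{thebibliography}{99}
\bibitem{add} N. Arkani-Hamed, S. Dimopoulos and G. Dvali, {\it Phys. Lett. B} {\bf 429}, 263 (1998).
\bibitem{argyres} P. C. Argyres, S. Dimopoulos and J. March-Russell, {\it Phys. Lett. B} {\bf 441}, 96 (1998).
\bibitem{kmm} A. Kempf, G. Mangano and R. B. Mann, {\it Phys. Rev. D} {\bf 52}, 1108 (1995).
\bibitem{acs} R. J. Adler, P. Chen and D. I. Santiago, {\it Gen. Rel. Grav.} {\bf 33}, 2101 (2001).
\bibitem{nozari} K. Nozari and S. Saghafi, {\it JHEP} {\bf 11}, 005 (2012), arXiv:1206.5624.
\bibitem{ali} A. F. Ali, S. Das and E. C. Vagenas, {\it Phys. Lett. B} {\bf 678}, 497 (2009).
\bibitem{source} N. Abbasvandi, M. J. Soleimani, S. Radiman and W. A. T. Wan Abdullah, arXiv:1607.05863.
\bibitem{xiang} L. Xiang and X. Q. Wen, {\it JHEP} {\bf 10}, 046 (2009), arXiv:0901.0603.
\bibitem{faizal} M. Faizal and M. M. Khalil, arXiv:1411.4042.
\bibitem{ma} Z. Sun and M.-S. Ma, {\it Europhys. Lett.} {\bf 122}, 60002 (2018); M.-S. Ma and Y.-S. Liu, {\it Adv. High Energy Phys.} {\bf 2018}, 1257631 (2018).
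\bibitem{okcu} \"O. \"Okc\"u and E. Aydiner, arXiv:2208.10961.
\bibitem{meitei} A. B. Meitei, Y. P. Singh, T. I. Singh, I. A. Meitei and K. Y. Singh, arXiv:2606.23756.
\bibitem{saka} E. U. Saka and B. C. L\"utf\"uo\u{g}lu, arXiv:2609.14096.
\bibitem{ks} {\it Phase structure and path-dependent scaling of the Kehagias--Sfetsos black hole with minimal length and minimal momentum}, arXiv:2612.43820.
\bibitem{myers} R. C. Myers and M. J. Perry, {\it Ann. Phys.} {\bf 172}, 304 (1986).
\bibitem{davies} P. C. W. Davies, {\it Proc. R. Soc. A} {\bf 353}, 499 (1977).
\bibitem{lehmann} B. V. Lehmann, C. Johnson, S. Profumo and T. Schwemberger, arXiv:1906.06348.
\bibitem{gibbons} G. W. Gibbons, {\it Commun. Math. Phys.} {\bf 44}, 245 (1975).
\bibitem{wgc} N. Arkani-Hamed, L. Motl, A. Nicolis and C. Vafa, {\it JHEP} {\bf 06}, 060 (2007).
\bibitem{cjs} C.-M. Chen, K. Jusufi and D. Singleton, arXiv:2609.18528.
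\bibitem{chuzhoy} L. Chuzhoy and E. W. Kolb, {\it JCAP} {\bf 07}, 014 (2009).
\bibitem{sampaio} M. O. P. Sampaio, arXiv:0907.5107.
\bibitem{bch} J. M. Bardeen, B. Carter and S. W. Hawking, {\it Commun. Math. Phys.} {\bf 31}, 161 (1973).
\bibitem{iyer} V. Iyer and R. M. Wald, {\it Phys. Rev. D} {\bf 50}, 846 (1994).
\end{thebibliography}

\end{document}
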